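# High entropy measures inherit hyperbolicity: rigidity without accessibility or compact center leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tahzibi and Yang proved that, for an accessible partially hyperbolic circle extension which is not of rotation type, ergodic measures of high entropy have center exponent bounded away from zero. They asked whether, for one-dimensional center, high entropy measures always inherit the hyperbolicity of the measures of maximal entropy. We prove that they do for every $C^1$ partially hyperbolic diffeomorphism acting quasi-isometrically on a one-dimensional center foliation. We assume no accessibility, transitivity, minimality of foliations or compactness of leaves. We also extend their rigidity dichotomy to non-compact center leaves.

## 1. Introduction

Let $f$ be a $C^1$ partially hyperbolic diffeomorphism of a closed connected manifold $M$, with splitting $E^s\oplus E^c\oplus E^u$ and $\dim E^c=1$. Write
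$$h=h_{\rm top}(f),\qquad \varphi=\log\|Df|_{E^c}\|,\qquad \lambda^c(\mu)=\int\varphi\,d\mu .$$
An *MME* is an invariant probability of entropy $h$. An ergodic measure is *hyperbolic* if $\lambda^c\neq0$.

**Standing hypothesis.** The map $f$ is *quasi-isometric in the center* [CP]. That is, there are invariant foliations $W^{cs},W^{cu}$ tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$, with intersection $W^c$, and a constant $K$ such that every arc $\gamma$ in a leaf of $W^c$ satisfies
$$\operatorname{length}\gamma\le1\ \Longrightarrow\ \operatorname{length}f^n\gamma\le K\quad\text{for all }n\in\mathbb Z. \tag{QI}$$

This class contains:

- all dynamically coherent systems whose center leaves form a circle bundle;
- all discretized Anosov flows, in particular all $C^1$ perturbations of time-one maps of Anosov flows, transitive or not;
- the examples with neutral center discussed in [BZ].

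### Previous results

Say that $f$ has an *entropy gap* if there are $\varepsilon,\chi>0$ such that every ergodic $\mu$ with $h_\mu(f)>h-\varepsilon$ has $|\lambda^c(\mu)|>\chi$.

- Tahzibi and Yang [TY, Theorems B and C], building on [HHTU], proved an entropy gap for $C^2$ **accessible** systems whose center is a **circle bundle** over a transitive Anosov homeomorphism, unless the system is of rotation type. In [TY, §3] they ask whether, for general one-dimensional center, high entropy ergodic measures are hyperbolic whenever all ergodic MMEs are.
- Gan, Tong and Yang [GTY] lowered the regularity in these theorems to $C^1$.
- Crovisier and Poletti [CP] treated $C^2$ discretized Anosov flows with a hyperbolic MME, assuming that **both strong foliations are minimal**. They also announce further work on discretized Anosov flows with Buzzi and Tahzibi.

Related work counts the MMEs of some non-accessible circle extensions [RT], or deduces finiteness of MMEs from a uniform bound on the exponents [MPP]. The $C^\infty$ criterion of [EC] requires $h$ to exceed the second largest exterior growth rate. By Ruelle's inequality, this fails as soon as there are MMEs with both signs of $\lambda^c$.

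### New results

Theorems A and B use only the standing hypothesis.

**Theorem A.** *Let $\mu_n$ be ergodic measures with $h_{\mu_n}(f)\to h$ and $\mu_n\to\mu$. If $\lambda^c(\mu_n)\le0$ for all $n$, then almost every ergodic component of $\mu$ is an MME with $\lambda^c\le 0$. The same holds with both inequalities reversed.*

**Theorem B.** *The following are equivalent.*

1. *Every ergodic MME is hyperbolic.*
2. *$f$ has an entropy gap.*
3. *$f$ is strongly positively recurrent in the sense of [BCS].*

*When they hold, there are finitely many ergodic MMEs.*

Call $f$ *irreducible* if $M$ is the only nonempty closed invariant set saturated by $W^{cs}$, and likewise for $W^{cu}$. This holds if these two foliations are minimal. By Lemma 1(b) below, it also holds if $f$ is transitive, or if the center is a circle bundle with transitive quotient.

A *center metric* is a continuous additive length function on center arcs, positive on nondegenerate arcs.

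**Theorem C.** *Let $f$ be irreducible. Suppose that $f$ is accessible or, more generally, that $M$ is the only nonempty closed invariant set saturated by both $W^s$ and $W^u$. Then exactly one of the following holds.*

1. *$f$ is transitive and preserves a center metric. It has a unique MME, and $\lambda^c=0$ for every invariant measure.*
2. *There are $\varepsilon,\chi>0$ and a $C^1$ neighborhood $\mathcal U$ of $f$ such that, for $g\in\mathcal U$, every $g$-ergodic measure of entropy greater than $h-\varepsilon$ has $|\lambda^c|>\chi$.*

Theorem A extends Theorem C of [TY]. Theorems B and C extend Theorem B of [TY], its $C^1$ version, and the high entropy statement of [CP]. Alternative 1 is the analogue of rotation type for leaves that need not be compact. Theorem B answers the question of [TY] for the whole quasi-isometric class. We do not settle that question without the standing hypothesis.

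### The method

In [TY] one shows that the limit $\mu$ has maximal unstable entropy. Accessibility then excludes components with $\lambda^c>0$. Without accessibility such measures exist: consider an Anosov map times a north–south circle map.

We show that the support $\Lambda$ of such a measure meets center leaves in uniformly discrete sets, and meets the center leaf of every nearby recurrent point. The logarithm of the center distance to $\Lambda$ then prevents the *ergodic* measures $\mu_n$ from accumulating mass on $\Lambda$. Since there is no quotient dynamics and no transitivity, we first build a Margulis-type family of leaf measures adapted to a single given measure.

Several tools are borrowed. The Carathéodory description of Margulis measures is due to Hamenstädt and Hasselblatt; see [CPZ]. The Jensen argument in §3 is Ledrappier's [LY] and is used similarly in [TY, BFT]. Step 2 of §5 is in the spirit of [RW], and Step 3 is a Hopf argument as in [AV, CP].

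## 2. Preliminaries

### Entropy

For an ergodic $\nu$ there is a measurable partition $\xi$ such that $f^{-1}\xi$ refines $\xi$ and, for almost every $x$, the atom $\xi(x)$ is a neighborhood of $x$ in $W^u(x)$ of diameter less than $1$. The *unstable entropy* is $h^u(\nu)=H_\nu(f^{-1}\xi\mid\xi)$. The stable entropy $h^s$ is the unstable entropy of $f^{-1}$. We use the following facts, valid for $C^1$ partially hyperbolic maps with one-dimensional center.

**(E1)** $h^u(\mu)\le h_\mu(f)$, and $h^u(\mu)$ is the average of $h^u$ over the ergodic components of $\mu$ [HHW, Y].

**(E2)** $h^u$ is jointly upper semicontinuous in the diffeomorphism and the invariant measure, for the $C^1$ and weak-$*$ topologies [Y].

**(E3)** If $\nu$ is ergodic and $\lambda^c(\nu)\le0$, then $h^u(\nu)=h_\nu(f)$. This is [LY] for $C^2$ maps and [GTY, Main Theorem] for $C^1$ maps.

We also use an elementary fact.

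**(E4)** If $g$ is a finite measurable function and $g\circ f-g$ is bounded above, then $\int(g\circ f-g)\,d\mu=0$ for every invariant $\mu$.

To see this, truncate $g$ at $\pm R$ and apply monotone convergence to the positive and negative parts of the coboundary.

An ergodic measure is *$u$-maximal* if $h^u=h$, and *bimaximal* if $h^u=h^s=h$. A point is *generic* for $\nu$ if its forward empirical measures converge to $\nu$.

### Local geometry

We use an adapted metric, so $f$ uniformly expands unstable leaves and contracts stable leaves. Multiply the metric by a large constant, which only changes $K$. We may then assume that every ball of radius $10$ lies in a chart of each of the five foliations, with almost flat plaques.

Let $B^\sigma_r(x)$ be the open ball in the leaf $W^\sigma(x)$, and put $W^\sigma_{\rm loc}(x)=B^\sigma_1(x)$. For nearby $x,y$ set
$$[x,y]^u=W^u_{\rm loc}(x)\cap W^{cs}_{\rm loc}(y),\qquad [x,y]^s=W^s_{\rm loc}(x)\cap W^{cu}_{\rm loc}(y).$$
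These points depend continuously on $(x,y)$ and lie at leafwise distance $O(d(x,y))$ from $x$ and $y$.

Fix $\delta>0$ so small that the iterated brackets used below, starting from points at distance less than $2\delta$, are defined and move points by less than $1/10$. At this scale, lying on the same plaque is a transitive relation. Two points lie on the same center plaque exactly when they lie on the same $cs$-plaque and the same $cu$-plaque.

For $d(x,y)<\delta$, the *holonomy*
$$H_{x,y}:B^u_\delta(x)\to W^u_{\rm loc}(y),\qquad a\mapsto[y,a]^u,$$
is a homeomorphism onto an open set. Its inverse has the same form, and we also call it a holonomy. Every statement about unstable leaves has a stable counterpart, obtained from $f^{-1}$.

**Lemma 1.**

*(a) For every $\varepsilon>0$ there is $r>0$ such that, for every holonomy $H$, all $a,a'$ in its domain and all $n\ge0$,*
$$d^u(f^na,f^na')<r\ \Longrightarrow\ d^u(f^nHa,f^nHa')<\varepsilon .$$

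*(b) Let $S$ be closed, invariant and $W^{cs}$-saturated. If $d(f^nx,S)<\delta$ for infinitely many $n>0$, then $x\in S$.*

*Proof.* (a) We may assume $\varepsilon<\delta$. Join $a$ to $Ha$ by a path $\gamma$ made of a local stable arc and a local center arc. By (QI), $\sigma=f^n\gamma$ has length at most $K+1$.

Cut $\sigma$ into a bounded number of short pieces and apply the bracket on each. By uniform continuity there is $r$, independent of $H,a,n$, with the following property: every point of $B^u_r(\sigma(0))$ is the start of a path $\sigma'$ in its own $cs$-leaf with $\sigma'(t)\in B^u_\varepsilon(\sigma(t))$ for all $t$.

Start $\sigma'$ at $f^na'$. Then $f^{-n}\sigma'(t)\in B^u_\varepsilon(\gamma(t))$, so $f^{-n}\sigma'$ stays in the $cs$-plaque of $a'$. Its endpoint is therefore $Ha'$.

(b) Choose $z_n\in S$ with $d(f^nx,z_n)<\delta$. The points $f^{-n}[f^nx,z_n]^u$ belong to $S$ and converge to $x$. ∎

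## 3. Leaf measures

Let $A$ be a subset of an unstable leaf. If $A$ is bounded, let $V_n(A)$ be the least number of unit unstable balls covering $f^nA$. For any $A$, put
$$m_0(A)=\lim_{N\to\infty}\ \inf\Big\{\sum_ie^{-hn_i}:\ A\subset\bigcup_i f^{-n_i}B^u_1(z_i),\ n_i\ge N\Big\}.$$
This is a metric outer measure on each leaf, hence a Borel measure there.

An unstable ball of a given radius is covered by boundedly many balls of any other given radius. Together with Lemma 1(a), this gives a constant $C$ such that, for all holonomies $H$, all $A$ in their domains and all $n\ge0$,
$$C^{-1}V_n(A)\le V_n(HA)\le CV_n(A), \tag{1}$$
$$C^{-1}m_0(A)\le m_0(HA)\le Cm_0(A). \tag{2}$$
From the definitions, $V_{n+t}(A)\le C_tV_n(A)$ and
$$m_0(fA)=e^hm_0(A). \tag{3}$$
Finally, for bounded $A$,
$$\limsup_{n\to\infty}\tfrac1n\log V_n(A)\le h. \tag{4}$$
Indeed, two nearby points of an unstable leaf whose orbits stay sufficiently close in $M$ up to time $n$ also stay close inside the leaves.

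**Proposition 2.** *Let $\nu$ be $u$-maximal. Put*
$$\Lambda=\operatorname{supp}\nu,\qquad Z=\overline{W^{cs}(\Lambda)},\qquad m^u(A)=m_0(A\cap Z).$$
*Then $m^u$ satisfies (2) and (3), and the following hold.*

*(a) For every $r>0$, $\ \sup_{p\in\Lambda}m^u(B^u_r(p))<\infty$ and $\inf_{z\in Z}m^u(B^u_r(z))>0$.*

*(b) In any foliation box of $W^u$, the conditional measures of $\nu$ are the normalized restrictions of $m^u$ to the plaques. If $\nu(X)=1$, then $m^u(W^u(x)\setminus X)=0$ for $\nu$-almost every $x$.*

*(c) $W^u(p)\cap Z\subset\Lambda$ for every $p\in\Lambda$.*

*Proof.* The set $Z$ is compact, invariant and $W^{cs}$-saturated. So (2) and (3) pass to $m^u$.

**Step 1: the upper bound.** Fix $p\in\Lambda$, and let $D=B^u_{\delta/2}(p)$ and $D'=B^u_\delta(p)$. Let $G$ be the set of $z$ such that
$$\inf_{k\ge0}\ V_k(B^u_r(z))/V_k(D')>0\quad\text{for every }r>0 .$$
By (1), $G$ is $W^{cs}$-saturated.

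Suppose $d(f^tz,p)<\delta$ for infinitely many $t>0$. For large such $t$, the set $f^tB^u_r(z)$ contains $H_{p,f^tz}(D')$. Hence $V_k(D')\le CC_tV_k(B^u_r(z))$ for all $k$, and $z\in G$. Thus $G$ contains $\nu$-almost every point, and $Z\subset\overline G$.

Cover $Z$ by finitely many $\delta$-balls centered in $G$. By (1), there is $c>0$ with
$$V_k(B^u_1(z))\ge c\,V_k(D')\qquad(z\in Z,\ k\ge0).$$

Take a maximal subset of $f^n(D\cap Z)$ that is $4$-separated in the leaf, and let $N_n$ be its cardinality. For large $n$, the unit balls around its points lie in $f^nD'$. No unit ball meets the $f^k$-images of two of them. Therefore
$$V_{n+k}(D')\ge cN_nV_k(D')\qquad(k\ge0).$$
Iterating this inequality and using (4) gives $cN_n\le e^{hn}$. So $V_n(D\cap Z)=O(e^{hn})$ and $m^u(D)<\infty$.

By (2) and compactness of $\Lambda$, the upper bound in (a) holds for some radius. By (3), it holds for all radii.

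**Step 2: $m_0(\Lambda\cap W^u(y))>0$ for some $y\in\Lambda$.** Let $\nu_x$ be the conditional measures on the partition $\xi$, and put $p_n(x)=\nu_x((f^{-n}\xi)(x))$. Then $p_n=\prod_{j<n}p_1\circ f^j$. By Birkhoff's theorem, $-\frac1n\log p_n\to h$ almost everywhere.

Choose $\varepsilon>0$ such that $E=\{x:B^u_\varepsilon(x)\subset\xi(x)\}$ has positive measure. Choose $k_0$ such that $f^{-k_0}$ contracts unstable distances by a factor at most $\varepsilon/4$. Let $n'\le n-k_0$ be the last time with $f^{n'}x\in E$. For almost every $x$ we have $n'/n\to1$ and $f^{-n}B^u_4(f^nx)\subset(f^{-n'}\xi)(x)$. Hence
$$\liminf_{n\to\infty}-\tfrac1n\log\nu_x\big(f^{-n}B^u_4(f^nx)\big)\ge h\quad\text{for almost every }x. \tag{5}$$

Suppose the claim of Step 2 is false. Then for each $y\in\Lambda$ the compact set $\Lambda\cap\overline{B^u_2(y)}$ has a finite cover by open sets $f^{-n_i}B^u_1(z_i)$, with $n_i\ge1$ and $\sum e^{-hn_i}<1/2$. Since $\Lambda$ is closed and the foliation is continuous, the same list $(n_i)$ works for all nearby $y$, after moving the $z_i$ slightly.

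By compactness, finitely many lists suffice. So there is $h'<h$ with $\sum e^{-h'n_i}\le1$ for all of them. Discard the balls that miss $\Lambda$, and enlarge the others to balls $B^u_2(y_i)$ with $y_i\in\Lambda$.

These covers can now be substituted into one another. For every $k$, we obtain a cover of $\Lambda\cap B^u_2(y)$ by sets $f^{-n_i}B^u_2(y_i)$ with
$$n_i\ge k,\qquad\sum e^{-h'n_i}\le1 .$$

Fix $h''\in(h',h)$. By (5), there are $n_0$ and a set $A\subset\Lambda$ of positive measure such that $\nu_x(f^{-n}B^u_4(f^nx))\le e^{-h''n}$ for all $x\in A$ and $n\ge n_0$. For $k\ge n_0$, each member of the cover that meets $A\cap\xi(y)$ has $\nu_y$-measure at most $e^{-h''n_i}$. Thus $\nu_y(A)\le e^{-k(h''-h')}$ for almost every $y$ and all large $k$. This contradicts $\nu(A)>0$.

**Step 3: the lower bound.** Let
$$S=\{z:\ m^u(B^u_r(z))>0\text{ for all }r>0\}\subset Z.$$
By Step 2, $S$ meets $\Lambda$. By (2) and (3), it is invariant and $W^{cs}$-saturated. It is also closed: if $z_k\in S$ tend to $z$, then the points $[z,z_k]^u\in S$ tend to $z$ inside $W^u(z)$.

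By ergodicity and Lemma 1(b), $S$ contains $\nu$-almost every point. Hence $S=Z$. The uniform lower bound follows from (2) and compactness of $Z$.

**Step 4: proof of (b).** By (a), $L(x)=m^u(\xi(x))$ is positive and finite almost everywhere. It is measurable. Indeed, in a foliation box the $m_0$-measure of the slice of a compact set is an increasing limit of upper semicontinuous functions of the plaque. A monotone class argument on the plaques meeting $\Lambda$, where $m^u$ is finite, does the rest.

By (3),
$$q_n(x):=\frac{m^u((f^{-n}\xi)(x))}{m^u(\xi(x))}=e^{-nh}\,\frac{L(f^nx)}{L(x)}\le1 .$$
By (E4) and $u$-maximality, $\int\log q_n\,d\nu=-nh=\int\log p_n\,d\nu$. Summing over the atoms of $f^{-n}\xi$ inside each atom of $\xi$ gives $\int q_n/p_n\,d\nu\le1$. The equality case of Jensen's inequality now gives $q_n=p_n$ almost everywhere.

The diameters of the atoms of $f^{-n}\xi$ tend to zero. So $\nu_x$ is the normalized restriction of $m^u$ to $\xi(x)$. By (3), the same is true for each partition $f^n\xi$. The atoms $(f^n\xi)(x)$ increase, and by backward recurrence to $E$ they eventually contain any bounded subset of $W^u(x)$. Both assertions of (b) follow.

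**Step 5: proof of (c).** For almost every $x$ we have $m^u(W^u(x)\setminus\Lambda)=0$. By (a), this implies $W^u(x)\cap Z\subset\Lambda$.

Given $p\in\Lambda$, take such points $x_k\to p$. For $z\in B^u_\delta(p)\cap Z$, the points $[x_k,z]^u$ lie in $\Lambda$ and tend to $z$. So $B^u_\delta(p)\cap Z\subset\Lambda$ for all $p\in\Lambda$, and invariance gives (c). ∎

**Lemma 3.** *If the supports of two $u$-maximal measures $\nu,\nu'$ are at distance less than $\delta$, then they define the same $Z$ and the same $m^u$.*

*Proof.* By ergodicity and Lemma 1(b), $\nu'$-almost every point belongs to $Z$. So $Z'\subset Z$. The reverse inclusion is symmetric. ∎

## 4. Hyperbolic MMEs are countable

For $\chi>0$ let
$$A_\chi=\Big\{x:\ \sum_{j<n}\varphi(f^jx)\le-n\chi/2\ \text{ for all }n\ge0\Big\}.$$
Every ergodic measure with $\lambda^c\le-\chi$ gives $A_\chi$ positive mass. Indeed, for typical $x$ the sequence $\sum_{j<n}\varphi(f^jx)+n\chi/2$ tends to $-\infty$, and $f^nx\in A_\chi$ at a time $n$ where it is maximal.

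Choose $\varepsilon=\varepsilon(\chi)$ so that $\varphi$ varies by less than $\chi/4$ on $\varepsilon$-balls. By induction on $n$,
$$\operatorname{length}f^nB^c_\varepsilon(x)\le2\varepsilon e^{-n\chi/4}\qquad(x\in A_\chi,\ n\ge0). \tag{6}$$
So all points of a $cs$-ball of uniform radius around $x\in A_\chi$ are forward asymptotic to $x$.

**Lemma 4** (compare [MPP]). *For each $\chi>0$, only finitely many ergodic MMEs have $|\lambda^c|\ge\chi$.*

*Proof.* By symmetry, suppose there are infinitely many distinct ergodic MMEs $\nu_i$ with $\lambda^c\le-\chi$. By (E3) they are $u$-maximal. Let $m^u_i$ be their leaf measures.

By Proposition 2(b), we can choose $x_i\in A_\chi\cap\operatorname{supp}\nu_i$ such that:

- $m^u_i$-almost every point of $W^u(x_i)$ is generic for $\nu_i$;
- $m^u_i(A_\chi\cap B^u_r(x_i))>0$ for all $r>0$.

There are $i\ne j$ with $x_i,x_j$ as close as we wish. Then $m^u_i=m^u_j$ by Lemma 3. By (2), there is $a\in A_\chi\cap W^u_{\rm loc}(x_i)$, close to $x_i$ and generic for $\nu_i$, such that $H_{x_i,x_j}a$ is generic for $\nu_j$. These two points are forward asymptotic. So $\nu_i=\nu_j$, a contradiction. ∎

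## 5. The support of a bimaximal measure

In this section and the next, $\nu$ is bimaximal with support $\Lambda$. Proposition 2, applied to $f$ and $f^{-1}$, gives leaf measures $m^u$ and $m^s$. Note that $m^s(fA)=e^{-h}m^s(A)$. Put
$$Y=\overline{W^{cs}(\Lambda)}\cap\overline{W^{cu}(\Lambda)}.$$

For $d(x,p)<\delta$ define
$$\pi_x(p)=\big[[p,x]^u,x\big]^s\in W^c_{\rm loc}(x).$$
We have $d^c(x,\pi_x(p))\le C_1d(x,p)$ for a uniform constant $C_1\ge1$. The map $\pi_x$ is injective on each center plaque, because there it is a composition of an unstable and a stable holonomy between center plaques. Applying Proposition 2(c) and then its stable counterpart gives
$$x\in Y,\quad p\in\Lambda,\quad d(x,p)<\delta\ \Longrightarrow\ \pi_x(p)\in\Lambda. \tag{7}$$

Call $\Lambda$ *center-discrete* if there is $\varepsilon_0>0$ such that distinct points of $\Lambda$ on the same center leaf are at center distance at least $\varepsilon_0$.

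**Proposition 5.** *Suppose there are $\varepsilon>0$, points $x_k\in\Lambda$ and integers $n_k$ with*
$$\operatorname{length}f^{n_k}B^c_\varepsilon(x_k)\to0 .$$
*Then $\Lambda$ is center-discrete. In particular, by (6) for $f$ or $f^{-1}$, this holds if $\nu$ is hyperbolic.*

*Proof.* Necessarily $|n_k|\to\infty$. After passing to a subsequence, and possibly replacing $f$ by $f^{-1}$, we may assume that $n_k\to+\infty$ and $f^{n_k}x_k\to q\in\Lambda$.

**Step 1: some set $P$ of positive measure meets each short center arc at most once.** Write $x=x_k$ and $n=n_k$. All constants in this step are independent of $k$.

Fix $r>0$ much smaller than $\delta$ and $\varepsilon$, and let $\Sigma=B^{cs}_r(x)$. For $y\in\Sigma$, the center arc from $y$ to $[x,y]^s$ lies in $W^s_{\rm loc}(B^c_\varepsilon(x))$. The $f^n$-image of this last set has $cs$-diameter tending to zero. Hence $\operatorname{diam}f^n\Sigma\to0$. Moreover, for large $k$, each point of $f^n\Sigma$ lies on the center plaque of a point of $J_k=f^nW^s_{\rm loc}(x)$. By Proposition 2(a),
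$$m^s(J_k)\le Ce^{-nh}. \tag{8}$$

Let $r'\le r$ be given by Lemma 1(a) with $r$ in the role of $\varepsilon$. Define
$$U=\bigcup_{y\in\Sigma}H_{x,y}\big(B^u_r(x)\big),\qquad U'=\bigcup_{y\in\Sigma}H_{x,y}\big(f^{-n}B^u_{r'}(f^nx)\big),\qquad T_k=f^nU' .$$
The foliation box $U$ contains a ball of fixed radius centered in $\operatorname{supp}\nu$. So $\nu(U)$ is bounded below. By (2), (3) and Proposition 2(a), the set $U'$ takes up a fraction at least $c\,e^{-nh}$ of the $m^u$-measure of each plaque of $U$. By Proposition 2(b),
$$\nu(T_k)=\nu(U')\ge c'e^{-nh}. \tag{9}$$

By the choice of $r'$, we have $T_k\subset\bigcup_{y\in\Sigma}B^u_r(f^ny)$. This has two consequences:

- the sets $T_k$ accumulate only on $\overline{B^u_r(q)}$;
- for large $k$, every point of $T_k$ lies on the $cu$-plaque of a point of $J_k$.

Now consider the stable foliation box with plaques
$$Q_w=\{[w,b]^s:\ b\in B^s_r(q)\},\qquad w\in B^{cu}_{2r}(q).$$
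It is a neighborhood of $\overline{B^u_r(q)}$, and $m^s(Q_w)$ is bounded below. Let $P$ be the union of the $Q_w$ with $w\in\overline{B^u_r(q)}$. Let $P_\eta$ be the union of those with $d(w,\overline{B^u_r(q)})<\eta$.

Fix $\eta>0$. For large $k$ we have $T_k\subset P_\eta$, and each $T_k\cap Q_w$ is contained in a holonomy image of $J_k$. By (8) and the stable versions of (2) and Proposition 2(b),
$$\nu(T_k)\le C'e^{-nh}\,\nu(P_\eta),$$
with $C'$ independent of $\eta$. Comparing with (9) and letting $\eta\to0$ gives $\nu(P)>0$.

Suppose two points $[w,b]^s$ and $[w',b']^s$ of $P$ lie on the same center plaque. They share a $cu$-plaque, so $b=b'$. They share a $cs$-plaque and $w,w'\in W^u_{\rm loc}(q)$, so $w=w'$. This completes Step 1.

**Step 2: a set of full measure meets unit center arcs in boundedly many points.** By Step 1, there is $N_0$ such that each center arc of length at most $K$ contains at most $N_0$ points of $P$. Let $X$ be the set of points whose forward orbit visits $P$ with frequency $\nu(P)$. Then $\nu(X)=1$.

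Suppose $y_1,\dots,y_j\in X$ are distinct points on a center arc of length at most $1$. By (QI), $\sum_i\mathbf 1_P(f^ny_i)\le N_0$ for every $n$. Averaging over $n$ gives $j\le N:=N_0/\nu(P)$.

**Step 3: $\Lambda\cap B^c_{\delta/2}(p)$ has at most $N$ points for each $p\in\Lambda$.** By Proposition 2(b), there are sets $X_1,X_2$ of full measure with
$$m^s(W^s(y)\setminus X)=0\quad(y\in X_1),\qquad m^u(W^u(y)\setminus X_1)=0\quad(y\in X_2).$$
Let $p_1,\dots,p_j\in\Lambda\cap B^c_{\delta/2}(p)$ be distinct. Choose $y_i\in X_2$ very close to $p_i$.

By (2), for $m^u$-almost every $a\in B^u_\delta(p)$, all the points $z_i=[y_i,a]^u$ lie in $X_1$. By Proposition 2(a), we can take such an $a$ arbitrarily close to $p$. In the same way, we can then take $b\in B^s_\delta(p)$ arbitrarily close to $p$ such that all the points $w_i=[z_i,b]^s$ lie in $X$.

By continuity, $w_i$ is close to $[[p_i,p]^u,p]^s=p_i$. So the $w_i$ are distinct. They all lie on the $cs$-plaque of $a$ and the $cu$-plaque of $b$, hence on one center arc of length less than $1$. By Step 2, $j\le N$.

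**Step 4: uniform separation.** Suppose there are $y_k\ne y_k'$ in $\Lambda$ with $d^c(y_k,y'_k)\to0$. We may assume $y_k\to p\in\Lambda\subset Y$. By (7) and injectivity, $\pi_p(y_k)$ and $\pi_p(y'_k)$ are distinct points of $\Lambda\cap W^c_{\rm loc}(p)$. Both tend to $p$, which contradicts Step 3. ∎

## 6. Ergodic measures near a center-discrete support

**Proposition 6.** *Suppose $\Lambda$ is center-discrete.*

*(a) $\nu$ is the only $u$-maximal measure carried by $\Lambda$.*

*(b) If $\mu_n$ are ergodic, $\mu_n(\Lambda)=0$ and $\mu_n\to\mu$, then $\int_\Lambda\varphi\,d\mu=0$.*

*Proof.* (a) Let $\nu'$ be $u$-maximal and carried by $\Lambda$. By Lemma 3, it has the same leaf measures as $\nu$. Take a $\nu'$-typical point $x'$ and a $\nu$-typical point $x$ very close to it.

By Proposition 2 and (2), there is $a\in W^u_{\rm loc}(x)\cap\Lambda$, very close to $x$ and generic for $\nu$, such that $a'=H_{x,x'}a$ lies in $\Lambda$ and is generic for $\nu'$.

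By (7), the point $\pi_{a'}(a)=[a,a']^s$ belongs to $\Lambda$. Its center distance to $a'$ is less than $\varepsilon_0$, so it equals $a'$. Thus $a'\in W^s(a)$, and $\nu=\nu'$.

(b) We may assume $\mu(\Lambda)>0$. For large $n$, the open $\delta$-neighborhood of $\Lambda$ then has positive $\mu_n$-measure. Ergodicity and Lemma 1(b), applied to $f$ and $f^{-1}$, give $\mu_n(Y\setminus\Lambda)=1$.

For $x\in Y\setminus\Lambda$, let $\psi(x)\in(0,\infty]$ be the distance from $x$ to $\Lambda\cap W^c(x)$ along $W^c(x)$. This function is lower semicontinuous, hence Borel. Clearly $\psi(x)\ge d(x,\Lambda)$. By (7),
$$\psi(x)\le C_1d(x,\Lambda)\quad\text{whenever }d(x,\Lambda)<\delta. \tag{10}$$

Let $\ell=\max|\varphi|$. For $0<t<\min(\delta,\varepsilon_0/2)$ put
$$g_t=\log\min(\psi,t),\qquad\Delta_t=g_t\circ f-g_t .$$
Since $e^{-\ell}\psi\le\psi\circ f\le e^\ell\psi$, we have $|\Delta_t|\le\ell$. Also, $\Delta_t=0$ outside the closed set
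$$O_t=\{x:\ d(x,\Lambda)\le e^\ell t\}.$$
By (E4), $\int\Delta_t\,d\mu_n=0$.

Suppose $\psi(x)\le e^{-\ell}t$, and let $\gamma$ be a shortest center arc from $x$ to $\Lambda$. Then $f\gamma$ has length at most $t<\varepsilon_0/2$, so it is the shortest center arc from $fx$ to $\Lambda$. Therefore $\psi(fx)/\psi(x)$ is the average of $e^\varphi$ over $\gamma$. It follows that
$$|\Delta_t(x)-\varphi(x)|\le\omega(t), \tag{11}$$
where $\omega$ is the modulus of continuity of $\varphi$.

Let $\beta_t:M\to[0,1]$ be continuous, equal to $1$ on $\Lambda$, and zero where $d(\cdot,\Lambda)\ge e^{-\ell}t/C_1$. Write $\Delta_t=\beta_t\Delta_t+(1-\beta_t)\Delta_t$. By (10) and (11),
$$|\Delta_t-\beta_t\varphi|\le\omega(t)+\ell\,(\mathbf 1_{O_t}-\beta_t)\quad\text{on }Y\setminus\Lambda .$$
Integrate against $\mu_n$ and let $n\to\infty$. Since $O_t$ is closed and $\beta_t\ge\mathbf 1_\Lambda$ is continuous,
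$$\Big|\int\beta_t\varphi\,d\mu\Big|\le\omega(t)+\ell\,\mu(O_t\setminus\Lambda).$$
Letting $t\to0$ proves (b). ∎

## 7. Proofs of the theorems

### Proof of Theorem A

By (E3), $h^u(\mu_n)\to h$. By (E2) and (E1), almost every ergodic component of $\mu$ is $u$-maximal, and in particular is an MME.

Suppose the components with $\lambda^c>0$ have positive total weight. By Lemma 4, there are only countably many hyperbolic ergodic MMEs. So some component $\nu$ with $\lambda^c(\nu)>0$ has weight $\alpha>0$.

By (E3) for $f^{-1}$, the measure $\nu$ is bimaximal. By Proposition 5, its support $\Lambda$ is center-discrete. By Proposition 6(a), $\mu|_\Lambda=\alpha\nu$. Hence
$$\int_\Lambda\varphi\,d\mu=\alpha\lambda^c(\nu)>0 .$$
By Proposition 6(b), no subsequence satisfies $\mu_n(\Lambda)=0$. So $\mu_n(\Lambda)=1$ for all large $n$, by ergodicity.

Then $\mu(\Lambda)=1$, so $\mu=\nu$ and $\lambda^c(\mu_n)\to\lambda^c(\nu)>0$. This is a contradiction. The statement with reversed inequalities follows by considering $f^{-1}$. ∎

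### Proof of Theorem B

Clearly 2 implies 1. Suppose 2 fails. Then there are ergodic measures $\mu_n\to\mu$ with $h_{\mu_n}(f)\to h$ and $\lambda^c(\mu_n)\to0$. After passing to a subsequence, and possibly to $f^{-1}$, we have $\lambda^c(\mu_n)\le0$.

By Theorem A, almost all components of $\mu$ are MMEs with $\lambda^c\le0$. Their average exponent is $\lambda^c(\mu)=0$. So almost all of them are non-hyperbolic, and 1 fails. Thus 1 and 2 are equivalent. Finiteness follows from 2 and Lemma 4.

Strong positive recurrence requires all ergodic measures of high entropy to give positive mass to a fixed Pesin block. This bounds their exponents away from zero, so 3 implies 2.

For the converse we use [BCS, Theorem 3.1]. It says that $f$ is strongly positively recurrent if there is $\chi>0$ such that the following hold whenever ergodic measures $\mu_n$ converge to $\mu$ with $h_{\mu_n}(f)\to h$:

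- at $\mu$-almost every point all exponents lie outside $[-\chi,\chi]$, and the number of positive exponents is almost everywhere constant;
- the integrated sum of the positive exponents of $\mu_n$ converges to that of $\mu$.

Assume 2. Applying Theorem A to subsequences shows that $\lambda^c(\mu_n)$ eventually has a fixed sign, and that almost all components of $\mu$ have this sign. Their exponents are bounded away from zero by the entropy gap. This gives the first condition.

For all these measures, the sum of the positive exponents is the integral of a single continuous function $\log|\det Df|_F|$. Here $F=E^u$ or $F=E^c\oplus E^u$, according to the sign. This gives the second condition. ∎

### Proof of Theorem C

The alternatives are clearly exclusive.

**Case I: there is no bimaximal measure.** By (E3) for $f^{-1}$, every $u$-maximal measure has $\lambda^c<0$.

Suppose alternative 2 fails. Then there are $g_n\to f$ in the $C^1$ topology and $g_n$-ergodic measures $\mu_n\to\mu$ with
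$$\liminf h_{\mu_n}(g_n)\ge h,\qquad\lambda^c(g_n,\mu_n)\to0 .$$
By symmetry we may assume that these exponents are nonpositive. By (E3), (E2) and (E1), almost all components of $\mu$ are $u$-maximal for $f$. So $\lambda^c(\mu)<0$. But the center bundle depends continuously on the map, so $\lambda^c(\mu)=0$. This contradiction proves alternative 2.

**Case II: there is a bimaximal measure $\nu$.** Let $\Lambda$ be its support. By irreducibility,
$$\overline{W^{cs}(\Lambda)}=\overline{W^{cu}(\Lambda)}=M.$$
By Proposition 2(c), $\Lambda$ is saturated by $W^u$ and $W^s$. So $\Lambda=M$, and $f$ is transitive.

Since $M$ is not center-discrete, Proposition 5 gives
$$\inf_{x\in M,\ n\in\mathbb Z}\operatorname{length}f^nB^c_\varepsilon(x)>0\quad\text{for every }\varepsilon>0. \tag{12}$$
By (6), no ergodic measure is hyperbolic. Also, an arc of $W^c$ shorter than the infimum in (12) has no iterate containing a center ball of radius $\varepsilon$. So the maps $f^n$, $n\in\mathbb Z$, are equicontinuous along $W^c$.

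Let $\nu'$ be any ergodic MME. It is $u$-maximal by (E3), and has the same leaf measures as $\nu$ by Lemma 3. As in the proof of Proposition 6(a), we find a $\nu$-generic point and a $\nu'$-generic point arbitrarily close together on one $cs$-plaque. By equicontinuity, their forward orbits stay arbitrarily close. Hence $\nu'=\nu$.

It remains to find the center metric. By [BZ, Theorem A], a transitive $C^1$ partially hyperbolic map with one-dimensional center preserves a center metric if it is *topologically neutral*. This means that sufficiently short curves tangent to $E^c$ have all their iterates uniformly short.

We have proved this for curves in leaves of $W^c$. Let $\sigma$ be any short arc tangent to $E^c$, from $x$ to $y$. Let $\gamma$ be the arc of $W^c_{\rm loc}(x)$ from $x$ to $\pi_x(y)$. At small scales the three bundles are almost constant, so the lengths of $\sigma$ and $\gamma$ agree up to a factor $2$.

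This construction commutes with $f^{\pm1}$ as long as the arcs stay short. All iterates of $\gamma$ are short. By induction on $|n|$, we get $\operatorname{length}f^n\sigma\le2\operatorname{length}f^n\gamma$ for all $n\in\mathbb Z$. So $f$ is topologically neutral, and alternative 1 holds. ∎

## References

- [AV] A. Avila, M. Viana, *Extremal Lyapunov exponents: an invariance principle and applications*, Invent. Math. 181 (2010).
- [BCS] J. Buzzi, S. Crovisier, O. Sarig, *Strong positive recurrence and exponential mixing for diffeomorphisms*, arXiv:2501.07455.
- [BFT] J. Buzzi, T. Fisher, A. Tahzibi, *A dichotomy for measures of maximal entropy near time-one maps of transitive Anosov flows*, Ann. Sci. Éc. Norm. Supér. 55 (2022).
- [BZ] C. Bonatti, J. Zhang, *Transitive partially hyperbolic diffeomorphisms with one-dimensional neutral center*, arXiv:1904.05295.
- [CP] S. Crovisier, M. Poletti, *Invariance principle and non-compact center foliations*, arXiv:2210.14989.
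- [CPZ] V. Climenhaga, Ya. Pesin, A. Zelerowicz, *Equilibrium measures for some partially hyperbolic systems*, J. Mod. Dyn. 16 (2020).
- [EC] *Entropic continuity of Lyapunov exponents in arbitrary dimension*, arXiv:2611.34165.
- [GTY] S. Gan, Y. Tong, J. Yang, *Ledrappier–Young entropy formula for $C^1$ diffeomorphisms with dominated splitting, Part 1*, arXiv:2509.16981.
- [HHTU] F. Rodriguez Hertz, M. A. Rodriguez Hertz, A. Tahzibi, R. Ures, *Maximizing measures for partially hyperbolic systems with compact center leaves*, Ergodic Theory Dynam. Systems 32 (2012).
- [HHW] H. Hu, Y. Hua, W. Wu, *Unstable entropies and variational principle for partially hyperbolic diffeomorphisms*, Adv. Math. 321 (2017).
- [LY] F. Ledrappier, L.-S. Young, *The metric entropy of diffeomorphisms I*, Ann. of Math. 122 (1985).
- [MPP] J. C. Mongez, M. J. Pacifico, M. Poletti, *Partially hyperbolic diffeomorphisms with a finite number of measures of maximal entropy*, arXiv:2502.17385.
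- [RT] J. E. Rocha, A. Tahzibi, *On the number of ergodic measures of maximal entropy for partially hyperbolic diffeomorphisms with compact center leaves*, arXiv:2106.03116.
- [RW] D. Ruelle, A. Wilkinson, *Absolutely singular dynamical foliations*, Comm. Math. Phys. 219 (2001).
- [TY] A. Tahzibi, J. Yang, *Invariance principle and rigidity of high entropy measures*, Trans. Amer. Math. Soc. 371 (2019); arXiv:1606.09429.
- [Y] J. Yang, *Entropy along expanding foliations*, Adv. Math. 389 (2021).
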